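\documentclass[11pt,leqno,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Un}{U}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\title{On sets of matrices whose pairwise sums are invertible}
\author{Claude}
\date{Autonomous unpublished manuscript}

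\begin{document}
\maketitle

\begin{abstract}
For an odd prime power $q$, the regular graph $\Gamma_n(q)$ has vertex set $\GL_n(q)$, and two matrices are joined when their sum is singular. Tomon showed that its chromatic number is unbounded in $q$, and Nica proved a lower bound of order $q^{n-1}$. We determine the order of magnitude for every $n$: the chromatic number lies between $q^{n(n-1)/2}$ and $3^nq^{n(n-1)/2}$. We also treat the subgraphs induced on the symplectic, unitary and orthogonal groups. In each case the answer is the order of a Sylow subgroup in the defining characteristic, up to a factor depending only on the dimension. The lower bounds come from a spectral estimate for complete bipartite subgraphs. As an application, we find the leading term of the nondeterministic communication complexity of deciding whether a sum of two matrices has rank at least $t$.
\end{abstract}

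\section{Introduction}

Problem 525 of the 22nd British Combinatorial Conference~\cite{Cam} concerns the number of colors needed to color the invertible $n\times n$ matrices over a field so that any two matrices of the same color have an invertible sum. For a field $F$ of characteristic other than $2$ and a subgroup $G$ of $\GL_n(F)$, let $\Gamma(G)$ be the graph on $G$ in which
\[
x\sim y\quad\Longleftrightarrow\quad \det(x+y)=0.
\]
For $G=\GL_n(F)$ this is the \emph{regular graph} of the ring $\M_n(F)$, in the terminology of Anderson and Badawi~\cite{AB}. We abbreviate $\Gamma(\GL_n(q))$ to $\Gamma_n(q)$, and write $\chi$ and $\alpha$ for the chromatic and independence numbers.

Akbari, Jamaali and Seyed Fakhari~\cite{AJF} bounded the clique number of the regular graph in terms of $n$ alone; see also Solymosi~\cite{Sol}. Problem 525 asked whether the chromatic number is always finite. Tomon~\cite{Tomon} showed that it is not, by deriving from Hoffman's bound the inequality
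\[
\chi(\Gamma_n(q))\ge (q/4)^{\lfloor n/2\rfloor}.
\]
What remains is the problem of finding the true rate of growth. The best estimate we know of is due to Nica~\cite{Nica}, who proved that
\begin{equation}\label{eq:nica}
\alpha(\Gamma_n(q))\le q^{n^2-n+1},
\end{equation}
so that $\chi(\Gamma_n(q))$ is at least a constant times $q^{n-1}$. Graphs $\Gamma(G)$ for proper subgroups $G$ were considered by Akbari, Aryapoor and Jamaali~\cite{AAJ}, and related Cayley graphs of finite algebraic groups by Bardestani and Mallahi-Karai~\cite{BM}.

We find the rate of growth for every $n$, and at the same time for the other classical groups. By a \emph{classical group of dimension $n$} we mean one of the following groups in its natural representation, which is over $\FF_{q^2}$ in the unitary case and over $\FF_q$ otherwise. Orthogonal groups of either type are allowed.
\begin{equation}\label{eq:table}
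\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
G&\GL_n(q)&\Sp_n(q)\ \ (n\text{ even})&\Un_n(q)&\Or_n(q)\\ \hline
N&n(n-1)/2&n^2/4&n(n-1)/2&\lfloor (n-1)^2/4\rfloor
\end{array}
\end{equation}
Here $N$ is the number of positive roots. If $q$ is a power of the odd prime $p$, then $q^N$ is the order of a Sylow $p$-subgroup of $G$.

\begin{theorem}\label{thm:main}
Let $q$ be an odd prime power and let $G$ be a classical group of dimension $n\ge2$. Then
\[
\frac1{10}\,q^N\le \chi(\Gamma(G))\le 3^n q^N .
\]
For the general linear group the factor $1/10$ may be omitted, that is,
\[
q^{n(n-1)/2}\le\chi(\Gamma_n(q))\le 3^nq^{n(n-1)/2}.
\]
\end{theorem}

For $\GL_n(q)$ the lower bound rests on the following statement about two sets of matrices, which holds in every characteristic.

\begin{theorem}\label{thm:two}
Let $q$ be a prime power and let $A,B\subseteq\M_n(\FF_q)$. If $a+b$ is invertible for all $a\in A$ and $b\in B$, then
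\[
\sqrt{|A|\,|B|}\le \frac{q^{n^2}}{(1+1)(1+q)\cdots(1+q^{n-1})}\le \frac12\, q^{n(n+1)/2}.
\]
\end{theorem}

Taking $A=B$ replaces the exponent $n^2-n+1$ in~\eqref{eq:nica} by $n(n+1)/2$, and this exponent is optimal. Indeed, let $q$ be odd and let $S\subset\FF_q^\times$ contain one element of each pair $\{s,-s\}$. The upper triangular matrices with diagonal entries in $S$ form an independent set, so
\[
\Big(\frac{q-1}{2q}\Big)^{n}q^{n(n+1)/2}\le\alpha(\Gamma_n(q))\le\frac12\,q^{n(n+1)/2}.
\]
Two vertices $x,y$ are adjacent exactly when $-1$ is an eigenvalue of $x^{-1}y$. Since Theorem~\ref{thm:two} allows two different sets, it applies to the other eigenvalues as well.

\begin{corollary}
If $X\subseteq\GL_n(q)$ and $|X|>\frac12q^{n(n+1)/2}$, then every $\lambda\in\FF_q^\times$ is an eigenvalue of $x^{-1}y$ for some $x,y\in X$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:two}, applied to $A=X$ and $B=-\lambda X$, gives $x,y\in X$ for which $y-\lambda x$ is singular.
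\end{proof}

We now outline the argument. Rather than work with the spectrum of $\Gamma(G)$, we regard an independent set $I$ as a pair $(I,-I)$ spanning a complete bipartite subgraph of a second graph, in which two subspaces are adjacent when they are complementary. This graph is a single class of an association scheme. As a result, the inner product of the indicator functions of $I$ and $-I$ in \emph{each} eigenspace is determined by $|I|$. The Cauchy--Schwarz inequality bounds the sum of the absolute values of these inner products, and this bounds $|I|$. The method amounts to Hoffman's bound~\cite{Hof} with signed weights, and belongs to the circle of ideas of Delsarte~\cite{Del,Del2} and Haemers~\cite{Hae}. For $\GL_n(q)$ we carry it out by a direct Fourier computation, and for the other groups we use the spectrum of the dual polar graphs. The matching colorings are built on the cosets of a Borel subgroup.

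Our bounds leave open the dependence on $n$ of the factor in front of $q^N$. For fixed $n$ and $q\to\infty$, the proof places $\chi(\Gamma_n(q))/q^{n(n-1)/2}$ between $2-o(1)$ and $2^n+o(1)$.

\begin{question}
Is there an absolute constant $c>1$ such that $\chi(\Gamma_n(q))\ge c^nq^{n(n-1)/2}$ for all $n$ and all odd $q$?
\end{question}

The computation behind Theorem~\ref{thm:two} extends to sums of rank at least $t$. For $1\le t\le\min(m,n)$, let
\[
R_t=\{(a,b)\in\M_{m\times n}(\FF_q)^2:\ \rk(a+b)\ge t\},
\]
and let $C(R_t)$ be the least number of product sets $A\times B$ whose union is $R_t$. The number $\log_2C(R_t)$ is the nondeterministic communication complexity of $R_t$. The randomized complexity of singularity and rank problems was studied by Sun and Wang~\cite{SW} and by Sherstov and Storozhenko~\cite{SS}. The Fourier transform of the set of invertible matrices, which appears implicitly in our proof of Theorem~\ref{thm:two}, is already a main tool in~\cite{SW}. In the nondeterministic model we obtain the leading constant.

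\begin{theorem}\label{thm:rank}
Let $q$ be a prime power and $1\le t\le\min(m,n)$. The largest density of a product set contained in $R_t$, taken in $\M_{m\times n}(\FF_q)^2$, lies between $(2/9)^tq^{-t(t-1)}$ and $16q^{-t(t-1)}$. Moreover,
\[
\log_2C(R_t)=t(t-1)\log_2q+O\big(t+\log(mn\log_2 q)\big),
\]
with an absolute implied constant.
\end{theorem}

\begin{remark}
For affine spaces of matrices of rank at least $t$, the least possible codimension is known to be $t(t+1)/2$; see de Seguins Pazzis~\cite{dSP}. No linear structure is assumed in Theorem~\ref{thm:rank}.
\end{remark}

Section~\ref{sec:prel} contains the spectral inequality and the facts we need about dual polar graphs. Theorems~\ref{thm:main} and~\ref{thm:two} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:rank} in Section~\ref{sec:app}.

\section{Preliminaries}\label{sec:prel}

For integers $d,k\ge0$, the number of $k$-dimensional subspaces of $\FF_q^d$ is
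\begin{equation}\label{eq:gauss}
\gauss{d}{k}_q=\prod_{i=0}^{k-1}\frac{q^d-q^i}{q^k-q^i}.
\end{equation}
The formula correctly gives $0$ for $d<k$, and it is at least $q^{k(d-k)}$ for $d\ge k$. We will use the $q$-binomial theorem
\begin{equation}\label{eq:qbin}
\sum_{r=0}^n q^{r(r-1)/2}\gauss{n}{r}_q z^r=\prod_{i=0}^{n-1}(1+q^iz),
\end{equation}
and the elementary estimates
\begin{equation}\label{eq:products}
\prod_{i\ge1}(1-q^{-2i})\ge\frac78,\qquad \prod_{i\ge1}(1+q^{-i})\le\sqrt e\qquad(q\ge3).
\end{equation}

\subsection{A spectral bound for complete bipartite subgraphs}

Let $X$ be a finite set, and give $\RR^X$ its standard inner product. The next lemma is a two-set form of Delsarte's inequalities~\cite{Del}; compare the eigenvalue bounds for bicliques in~\cite{Hae}.

\begin{lemma}\label{lem:spectral}
Let $\Delta$ be a $k$-regular graph on $X$, with $k\ge1$ and adjacency matrix $L$. Suppose that $\RR^X$ is an orthogonal direct sum of subspaces $H_0,\dots,H_d$, where $\dim H_j=f_j$ and $L$ acts on $H_j$ as the scalar $\lambda_j$. Suppose also that, for each $j$, the orthogonal projection $E_j$ onto $H_j$ has the same entry $E_j(x,y)$ at all adjacent pairs $(x,y)$. If $A,B\subseteq X$ and every vertex of $A$ is adjacent to every vertex of $B$, then
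\[
\sqrt{|A|\,|B|}\;\sum_{j=0}^d\frac{f_j|\lambda_j|}{k}\le|X|.
\]
\end{lemma}

\begin{proof}
We may assume that $A$ and $B$ are nonempty. Let $c_j$ be the common value of $E_j$ on adjacent pairs. Then $f_j\lambda_j=\tr(E_jL)=k|X|c_j$. All pairs in $A\times B$ are adjacent, so
\[
\langle E_j\1_A,E_j\1_B\rangle=\langle \1_A,E_j\1_B\rangle=c_j|A||B|=\frac{f_j\lambda_j}{k|X|}\,|A||B|.
\]
On the other hand,
\[
\sum_j|\langle E_j\1_A,E_j\1_B\rangle|\le\sum_j\|E_j\1_A\|\,\|E_j\1_B\|\le\|\1_A\|\,\|\1_B\|=\sqrt{|A||B|}.
\]
Comparing the two displays proves the lemma.
\end{proof}

\subsection{Isometry groups and dual polar graphs}\label{ssec:polar}

Let $q$ be odd, and let $G$ be $\Sp_n(q)$, $\Un_n(q)$ or $\Or_n(q)$. Thus $G$ is the isometry group of a non-degenerate form $\beta$ on an $n$-dimensional space $V$ over a field $\FF_Q$. We attach to $G$ the following parameters.
\[
\renewcommand{\arraystretch}{1.25}
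\begin{array}{c|ccc}
G&\Sp_n(q)&\Un_n(q)&\Or_n(q)\\ \hline
Q&q&q^2&q\\
\epsilon&1&1/2&0\\
D&n(n+1)/2&n^2&n(n-1)/2
\end{array}
\]
In each case $q^D=Q^{n(n-1)/2+n\epsilon}$. The orders of these groups are as follows~\cite{Tay}:
\begin{equation}\label{eq:orders}
\begin{aligned}
|\Sp_{2l}(q)|&=q^D\prod_{i=1}^{l}(1-q^{-2i}),&
|\Un_n(q)|&=q^D\prod_{i=1}^{n}\big(1-(-q)^{-i}\big),\\
|\Or_{2l+1}(q)|&=2q^D\prod_{i=1}^{l}(1-q^{-2i}),\qquad&
|\Or^{\pm}_{2l}(q)|&=2q^D(1\mp q^{-l})\prod_{i=1}^{l-1}(1-q^{-2i}).
\end{aligned}
\end{equation}

Equip $V\oplus V$ with the form $\beta\oplus(-\beta)$, and let $X$ be the set of its totally isotropic subspaces of dimension $n$. The diagonal is such a subspace, so the form has Witt index $n$. The \emph{dual polar graph} on $X$ joins two subspaces when they meet in dimension $n-1$. We write $\Delta$ for the graph on $X$ that joins two subspaces when they meet in $0$.

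The following facts are known. For the dual polar graph and its multiplicities see~\cite[Section 9.4]{BCN}, and for the eigenvalues of $\Delta$ see Stanton~\cite{Sta} or Pepe, Storme and Vanhove~\cite{PSV}.

\begin{theorem}[\cite{BCN,Sta,PSV}]\label{thm:polar}
The dual polar graph is distance-regular, the distance between $U$ and $W$ is $n-\dim(U\cap W)$, and
\[
|X|=\prod_{i=0}^{n-1}(1+Q^{i+\epsilon}).
\]
Its eigenspaces $H_0,\dots,H_n$ have dimensions
\[
f_j=Q^j\gauss{n}{j}_Q\,\frac{1+Q^{n+\epsilon-2j}}{1+Q^{n+\epsilon-j}}\,\prod_{i=1}^j\frac{1+Q^{n+\epsilon-i}}{1+Q^{i-\epsilon}}.
\]
The graph $\Delta$ is regular of degree $k=q^D$, and its adjacency matrix acts on $H_j$ as the scalar
\[
\lambda_j=(-1)^j\,k\,Q^{-j(n+\epsilon-j)}.
\]
\end{theorem}

In a distance-regular graph, the entries of the projection onto an eigenspace depend only on the distance between the two vertices. Hence $\Delta$ satisfies the hypotheses of Lemma~\ref{lem:spectral}. It is related to $\Gamma(G)$ in the following way.

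\begin{lemma}\label{lem:embed}
If $I$ is an independent set of $\Gamma(G)$, then there are $A,B\subseteq X$ with $|A|=|B|=|I|$ such that every vertex of $A$ is adjacent in $\Delta$ to every vertex of $B$.
\end{lemma}

\begin{proof}
For $x\in G$ the subspace $U_x=\{(v,xv):v\in V\}$ is totally isotropic, and $x\mapsto U_x$ is an injection of $G$ into $X$. Since $-1\in G$, we may put
\[
A=\{U_x:x\in I\},\qquad B=\{U_{-y}:y\in I\}.
\]
The intersection $U_x\cap U_{-y}$ is isomorphic to $\ker(x+y)$. For distinct $x,y\in I$ this kernel is zero by independence, and for $x=y$ it is zero because $q$ is odd.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

The first two subsections give the lower bounds in Theorem~\ref{thm:main}, and the third gives the colorings.

\subsection{The case of general linear groups}

In this subsection $q$ may be even, until we return to $\Gamma_n(q)$. We allow rectangular matrices, since they will be needed in Section~\ref{sec:app}. Let $M=\M_{m\times n}(\FF_q)$, fix a non-trivial additive character $\psi$ of $\FF_q$, and set
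\[
\widehat f(\xi)=\frac1{|M|}\sum_{x\in M}f(x)\,\psi\big(\tr(\xi^{\mathsf T}x)\big)\qquad(\xi\in M).
\]
For $A,B\subseteq M$ and $0\le r\le\min(m,n)$, define
\[
\delta=\frac{\sqrt{|A||B|}}{|M|},\qquad s_r=\sum_{\rk\xi=r}\widehat{\1_A}(\xi)\,\widehat{\1_B}(\xi).
\]
By the Cauchy--Schwarz inequality and Parseval's identity,
\begin{equation}\label{eq:parseval}
s_0=\delta^2,\qquad \sum_r|s_r|\le\delta.
\end{equation}

\begin{lemma}\label{lem:moments}
Let $1\le t\le\min(m,n)$, and suppose that $\rk(a+b)\ge t$ for all $a\in A$ and $b\in B$. Then
\[
\sum_r s_r\,P(q^{-r})=0
\]
for every polynomial $P$ of degree less than $t$.
\end{lemma}

\begin{proof}
Let $W$ be a subspace of $\FF_q^m$ of dimension $k<t$, and let $M_W$ be the space of matrices with all columns in $W$. Its annihilator under the pairing $\tr(\xi^{\mathsf T}x)$ is
\[
M_W^\perp=\{\xi\in M:\ W\subseteq\ker\xi^{\mathsf T}\}.
\]
By orthogonality of characters,
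\[
\sum_{\xi\in M_W^\perp}\widehat{\1_A}(\xi)\,\widehat{\1_B}(\xi)=\frac{|M_W^\perp|}{|M|^2}\;\#\{(a,b)\in A\times B:\ a+b\in M_W\}.
\]
The right side is zero, because the matrices in $M_W$ have rank at most $k$. Now sum over all $W$ of dimension $k$. If $\xi$ has rank $r$, then $\ker\xi^{\mathsf T}$ has dimension $m-r$, so we obtain
\[
\sum_r s_r\gauss{m-r}{k}_q=0\qquad(0\le k<t).
\]
By~\eqref{eq:gauss}, the coefficient of $s_r$ is the value at $q^{-r}$ of a polynomial of degree exactly $k$ that does not depend on $r$. These $t$ polynomials span the polynomials of degree less than $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We may assume $\delta>0$. Lemma~\ref{lem:moments} with $m=n=t$ gives
\[
\sum_{r=0}^n s_r\,q^{-kr}=0\qquad(0\le k\le n-1).
\]
The numbers $q^{-1},\dots,q^{-n}$ are distinct, so by Vandermonde's determinant these equations determine $s_1,\dots,s_n$ from $s_0$. Putting $z=-q^{-k}$ in~\eqref{eq:qbin} shows that the solution is
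\[
s_r=(-1)^rq^{r(r-1)/2}\gauss{n}{r}_q\,s_0.
\]
From~\eqref{eq:parseval}, and~\eqref{eq:qbin} with $z=1$, we conclude that
\[
\delta\ge\sum_{r=0}^n|s_r|=\delta^2\prod_{i=0}^{n-1}(1+q^i).
\]
This is the first inequality of the theorem. The second holds because the product is at least $2q^{n(n-1)/2}$.
\end{proof}

Now let $q$ be odd and let $I$ be an independent set of $\Gamma_n(q)$. Then $x+y$ is invertible for all $x,y\in I$, including $x=y$, so Theorem~\ref{thm:two} applies with $A=B=I$. With $N=n(n-1)/2$, it gives
\[
\chi(\Gamma_n(q))\ge\frac{|\GL_n(q)|}{\alpha(\Gamma_n(q))}\ge\prod_{i=1}^n(1-q^{-i})\prod_{i=0}^{n-1}(1+q^i)=2q^N(1-q^{-n})\prod_{i=1}^{n-1}(1-q^{-2i}).
\]
By~\eqref{eq:products} the last expression is at least $2\cdot\frac23\cdot\frac78\,q^N>q^N$, as required.

\subsection{The case of symplectic, unitary and orthogonal groups}

We keep the notation of Subsection~\ref{ssec:polar}, and take $N$ from~\eqref{eq:table}. The counterpart of Theorem~\ref{thm:two} is the following.

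\begin{proposition}\label{prop:polar}
Let $A,B\subseteq X$, and suppose that $U\cap W=0$ for all $U\in A$ and $W\in B$. Then
\[
\sqrt{|A||B|}\le 2\sqrt e\;q^{-N}|X|.
\]
\end{proposition}

\begin{proof}
Write each factor $1+Q^u$ in the formula for $f_j$ as $Q^u(1+Q^{-u})$, and use $\gauss{n}{j}_Q\ge Q^{j(n-j)}$. The exponents of $Q$ add up to
\[
j+j(n-j)-j+\sum_{i=1}^j(n+2\epsilon-2i)=j(2n+2\epsilon-2j-1),
\]
and therefore
\[
f_j\ge Q^{j(2n+2\epsilon-2j-1)}\cdot\frac{1+Q^{2j-n-\epsilon}}{1+Q^{j-n-\epsilon}}\cdot\prod_{i=1}^j\frac{1+Q^{i-n-\epsilon}}{1+Q^{\epsilon-i}}.
\]
The middle fraction and the numerators in the product are at least $1$. Since $\epsilon\le1$ and $Q\ge3$, the product of the denominators is at most $\prod_{i\ge0}(1+3^{-i})\le2\sqrt e$. With the value of $\lambda_j$ from Theorem~\ref{thm:polar}, we get
\begin{equation}\label{eq:term}
\frac{f_j|\lambda_j|}{k}\ge\frac{1}{2\sqrt e}\,Q^{j(n+\epsilon-j-1)}\qquad(0\le j\le n).
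\end{equation}
Take $j=\lfloor n/2\rfloor$. Written as a power of $q$, the number $Q^{j(n+\epsilon-j-1)}$ has exponent
\[
j(n-j)=\frac{n^2}4,\qquad j(2n-2j-1)=\frac{n(n-1)}2,\qquad j(n-j-1)=\Big\lfloor\frac{(n-1)^2}4\Big\rfloor
\]
in the symplectic, unitary and orthogonal cases respectively. In each case this is $N$. The proposition follows from~\eqref{eq:term} and Lemma~\ref{lem:spectral}, keeping only the $j$th term of the sum.
\end{proof}

It remains to compare $|G|$ with $|X|$. By~\eqref{eq:products}, \eqref{eq:orders} and Theorem~\ref{thm:polar}, in the symplectic and unitary cases
\[
|G|\ge\tfrac78\,q^D,\qquad |X|\le\sqrt e\,q^D,
\]
while in the orthogonal case
\[
|G|\ge2\cdot\tfrac23\cdot\tfrac78\,q^D,\qquad |X|\le2\sqrt e\,q^D.
\]
So $|G|/|X|\ge7/(12\sqrt e)$ in all cases. Lemma~\ref{lem:embed} and Proposition~\ref{prop:polar} now give
\[
\chi(\Gamma(G))\ge\frac{|G|}{\alpha(\Gamma(G))}\ge\frac{|G|}{|X|}\cdot\frac{q^N}{2\sqrt e}\ge\frac{7}{24e}\,q^N>\frac{q^N}{10}.
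\]

\subsection{Colorings from Borel subgroups}

Triangular matrices can be colored according to the signs of their diagonal entries; for more on colorings of solvable linear groups see~\cite{AAJ}. We use the idea in the following form.

\begin{lemma}\label{lem:color}
Let $H$ be a subgroup of a classical group $G$, and let $\tau_i:H\to C_i$, for $1\le i\le s$, be homomorphisms to finite cyclic groups of even order. Write $\iota_i$ for the involution in $C_i$. Suppose that whenever $h\in H$ has eigenvalue $-1$, we have $\tau_i(h)=\iota_i$ for some $i$. Then
\[
\chi(\Gamma(G))\le2^s\,[G:H].
\]
\end{lemma}

\begin{proof}
Choose maps $\sigma_i:C_i\to\{0,1\}$ with $\sigma_i(c\iota_i)\ne\sigma_i(c)$ for all $c$. Fix a set of representatives $g$ of the left cosets of $H$, and give $gh$ the color
\[
\big(g,\ \sigma_1(\tau_1(h)),\dots,\sigma_s(\tau_s(h))\big).
\]
Vertices in different cosets have different colors. If $gh$ and $gh'$ are adjacent, then $h^{-1}h'$ has eigenvalue $-1$. Hence $\tau_i(h')=\tau_i(h)\iota_i$ for some $i$, and the colors differ in this case too.
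\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
For $G=\GL_n(q)$, let $H$ be the group of upper triangular matrices and let $\tau_1,\dots,\tau_n$ be the diagonal entries. Lemma~\ref{lem:color} gives
\[
\chi(\Gamma_n(q))\le\frac{2^nq^{n^2}}{q^N(q-1)^n}=\Big(\frac{2q}{q-1}\Big)^nq^N\le3^nq^N.
\]

For the other groups, choose a maximal flag $0=V_0\subset V_1\subset\dots\subset V_w$ of totally isotropic subspaces of $V$, with $\dim V_i=i$. The space $Z=V_w^\perp/V_w$ is anisotropic. It is zero in the symplectic case, has dimension at most $1$ in the unitary case, and has dimension at most $2$ in the orthogonal case. Let $H$ consist of the elements of $G$ that stabilize the flag and, in the orthogonal case, have determinant $1$ on $Z$.

For $1\le i\le w$, let $\tau_i(h)\in C_i=\FF_Q^\times$ be the scalar by which $h$ acts on $V_i/V_{i-1}$. The group $H$ acts trivially on $Z$, unless $G$ is unitary with $\dim Z=1$ or orthogonal with $\dim Z=2$. In these two cases it acts through $\Un_1(q)$ or $\SO_2^-(q)$, each cyclic of order $q+1$, and we take this action as one more homomorphism $\tau_{w+1}$. In total there are $s\le\lceil n/2\rceil\le n-1$ homomorphisms.

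The eigenvalues of $h\in H$ on $V_w$ are $\tau_1(h),\dots,\tau_w(h)$. Its eigenvalues on $V/V_w^\perp$ are the inverses of these, conjugated in the unitary case. The only element of $\Un_1(q)$ or $\SO_2^-(q)$ with eigenvalue $-1$ is the scalar $-1$. Thus the hypothesis of Lemma~\ref{lem:color} holds.

By the standard description of a Borel subgroup~\cite{Tay}, the map $(\tau_1,\dots,\tau_s)$ is onto $C_1\times\dots\times C_s$, and its kernel is a Sylow $p$-subgroup of $G$, of order $q^N$. Each $|C_i|$ is $q-1$, $q+1$ or $q^2-1$. The degrees of these polynomials add up to $n$ in the unitary case and to $\lfloor n/2\rfloor$ otherwise, which is $D-2N$ in all cases. It follows that
\[
|H|\ge(2/3)^s\,q^{D-N}.
\]
Finally, $|G|\le3q^D$ by~\eqref{eq:products} and~\eqref{eq:orders}. So Lemma~\ref{lem:color} yields
\[
\chi(\Gamma(G))\le 2^s\cdot3\cdot(3/2)^s\,q^N=3^{s+1}q^N\le3^nq^N.\qedhere
\]
\end{proof}

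\section{Application to the communication complexity of rank}\label{sec:app}

In this section $q$ is any prime power and $M=\M_{m\times n}(\FF_q)$. We use repeatedly the inequality
\begin{equation}\label{eq:quarter}
\prod_{i\ge1}(1-q^{-i})\ge\prod_{i\ge1}(1-2^{-i})>\frac14,
\end{equation}
which implies that a uniformly random matrix of any shape over $\FF_q$ has full rank with probability more than $1/4$.

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Let $A\times B\subseteq R_t$ be nonempty, of density $\delta^2$. Apply Lemma~\ref{lem:moments} to
\[
P(z)=\prod_{i=1}^{t-1}\frac{z-q^{-i}}{1-q^{-i}}.
\]
We have $P(1)=1$ and $P(q^{-r})=0$ for $1\le r<t$. For $r\ge t$, inequality~\eqref{eq:quarter} gives
\[
|P(q^{-r})|\le\prod_{i=1}^{t-1}\frac{q^{-i}}{1-q^{-i}}\le4q^{-t(t-1)/2}.
\]
Hence, by~\eqref{eq:parseval},
\[
\delta^2=s_0\le4q^{-t(t-1)/2}\sum_{r\ge t}|s_r|\le4q^{-t(t-1)/2}\,\delta,
\]
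and so $\delta^2\le16q^{-t(t-1)}$. Since $R_t$ has density at least $1/4$, it follows that
\begin{equation}\label{eq:coverlow}
C(R_t)\ge\frac1{64}\,q^{t(t-1)}.
\end{equation}

For a matrix $x\in M$, let $\pi(x)$ be its upper left $t\times t$ block. Choose $S\subset\FF_q$ with $|S|=\lfloor q/2\rfloor$. Let $A_0$ be the set of upper triangular $t\times t$ matrices with diagonal entries in $S$, and let $B_0$ be the set of those with diagonal entries outside $-S$. Every sum of an element of $A_0$ and an element of $B_0$ is invertible. Therefore $\pi^{-1}(A_0)\times\pi^{-1}(B_0)$ lies in $R_t$, and its density is
\[
\rho=\Big(\frac{\lfloor q^2/4\rfloor}{q^2}\Big)^tq^{-t(t-1)}\ge(2/9)^tq^{-t(t-1)}.
\]
This completes the proof of the first assertion.

To cover $R_t$, choose $g\in\GL_m(q)$, $h\in\GL_n(q)$ and $c\in M$ uniformly and independently, and consider the product set
\[
\Pi=\{a:\pi(gah+c)\in A_0\}\times\{b:\pi(gbh-c)\in B_0\}\subseteq R_t.
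\]
Fix $(a,b)\in R_t$. We claim that $(a,b)\in\Pi$ with probability at least $\rho/16$.

We have $\pi(g(a+b)h)=g'(a+b)h'$, where $g'$ and $h'$ are independent uniform matrices of full rank, of sizes $t\times m$ and $n\times t$. If $g'$ and $h'$ were uniform among all matrices of these sizes, then $(a+b)h'$ would have rank $t$ with probability at least $1/4$, and given this, $g'(a+b)h'$ would be invertible with probability at least $1/4$. Invertibility forces $g'$ and $h'$ to have full rank, so conditioning on full rank does not lower its probability. Thus $\pi(g(a+b)h)$ is invertible with probability at least $1/16$.

The law of this block is invariant under left multiplication by $\GL_t(q)$, so given that it is invertible, it is uniform on $\GL_t(q)$. Also, $\pi(gah+c)$ is uniform and independent of $(g,h)$. On the event in question, the pair
\[
\big(\pi(gah+c),\ \pi(gbh-c)\big)
\]
is therefore uniform among the pairs of $t\times t$ matrices with invertible sum. The set $A_0\times B_0$ makes up a proportion at least $\rho$ of these pairs, which proves the claim.

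Take $K=\lceil32\rho^{-1}mn\ln q\rceil$ independent copies of $\Pi$. The expected number of elements of $R_t$ left uncovered is at most $q^{2mn}(1-\rho/16)^K<1$. Consequently
\[
C(R_t)\le\big\lceil32\,(9/2)^t\,q^{t(t-1)}\,mn\ln q\big\rceil.
\]
Together with~\eqref{eq:coverlow}, this gives the stated formula for $\log_2C(R_t)$.
\end{proof}

\end{document}
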